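\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\GA}{\mathbb{G}_{\mathrm a}}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\AF}{\mathbb A}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\trdeg}{tr.deg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

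\begin{document}

\title[Infinite-dimensional Lie algebras of vertical derivations]
{Infinite-dimensional Lie algebras of vertical derivations:\\ structure, growth and infinite transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14R20, 17B66; Secondary 13N15, 14M25, 17B65}
\keywords{Torus action, Demazure root, Lie algebra of Cartan type, Gelfand--Kirillov dimension, infinite transitivity}

\begin{abstract}
Arzhantsev, Liendo and Stasyuk determined when finitely many vertical additive group actions on a variety with a torus action generate a finite-dimensional Lie algebra. We describe this Lie algebra in general. It is assembled from pieces of two kinds. Those of the first kind consist of affine-linear vector fields. Those of the second kind contain all divergence-free vector fields of every sufficiently large multidegree. We deduce that the algebra grows like $\ell^d$ for an integer $d$, and prove the same for every finitely generated Lie algebra of vector fields on a toric variety that is normalized by the torus. We also find a necessary and sufficient condition, in every dimension, for a finite collection of root subgroups of a toric variety to generate an infinitely transitive group.
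\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraically closed field of characteristic zero and let $\TT$ be an algebraic torus of dimension $n$, with character lattice $M$ and dual lattice $N$. If $\TT$ acts faithfully on a variety $X$, then $\KK(X)=K_0(M)$, where $K_0=\KK(X)^\TT$. A vector $\alpha\in N_\KK=N\otimes\KK$ defines a $K_0$-derivation $\partial_\alpha$ of this field by $\partial_\alpha(\chi^q)=\langle\alpha,q\rangle\chi^q$. We call
$$
D=\phi\chi^e\partial_\alpha,\qquad \phi\in K_0^\times,\quad e\in M,\quad \alpha\in N_\KK\setminus\{0\},
$$
a \emph{monomial derivation}. It is a \emph{root derivation} of a fan $\Sigma$ if $\alpha$ is the primitive vector of a ray of $\Sigma$, $\langle\alpha,e\rangle=-1$, and $e$ is non-negative on the other rays. Every vertical $\GA$-action on a semiaffine $\TT$-variety is given by a root derivation \cite{ALS}. For toric varieties this goes back to Demazure \cite{De}.

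Arzhantsev, Liendo and Stasyuk \cite{ALS} characterized the finite sets $\DD$ of root derivations for which the Lie algebra $\Lie(\DD)$ generated over $\KK$ is finite dimensional, and showed that its semisimple part is then of type~A. Their condition is very restrictive. Already $x_2^2\,\partial/\partial x_1$ and $x_1\,\partial/\partial x_2$ violate it, and every collection of root subgroups that generates an infinitely transitive group does so too. Later general results, such as \cite{KZ,CDR}, also concern finite-dimensionality and algebraicity.

Less is known in the infinite-dimensional case. On an affine toric variety without torus factor the corresponding group contains a non-abelian free subgroup \cite{AZ}. Particular collections of root subgroups were shown to be infinitely transitive in \cite{AKZ,LPS}, the affine plane was treated in \cite{CT}, and cyclic collections over finite fields in \cite{CK}. Generators of the full Lie algebra of vector fields, or of divergence-free vector fields, are studied in \cite{An,Bo}. Our aim is to describe $\Lie(\DD)$ for an arbitrary finite set $\DD$.

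Write $\DD=\{D_i\}_{i\in I}$, where $D_i=w_i\partial_{\alpha_i}$ and $w_i=\phi_i\chi^{e_i}$. Draw an arrow $i\to j$ whenever $\langle\alpha_j,e_i\rangle\ne0$, and call $\DD$ \emph{irreducible} if the resulting graph is strongly connected. Proposition~\ref{reduction} expresses $\Lie(\DD)$ through its irreducible subsets.

Suppose that $\DD$ consists of root derivations, and let $V$ be the set of distinct vectors among the $\alpha_i$. To $D_i$ we attach the divergence-free vector field
$$
\widetilde D_i=\prod_{\rho\in V\setminus\{\alpha_i\}}x_\rho^{\langle\rho,e_i\rangle}\cdot\frac{\partial}{\partial x_{\alpha_i}}
$$
on the affine space $\AF^V$. Commutators of the $\widetilde D_i$ determine those of the $D_i$. We call $\DD$ \emph{linear} if the coefficient of every $\widetilde D_i$ has degree at most one, and \emph{non-linear} otherwise. The \emph{content} of an iterated commutator is the vector $\nu\in\NN^I$ counting the occurrences of each generator. Linear sets lead to current algebras of type~A, extended by translations; see Proposition~\ref{linear}. Our main structural result says that the only other possibility is Cartan type~S.

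\begin{thmA}
Let $\DD$ be an irreducible non-linear set of root derivations. There is $\nu_0\in\NN^I$ such that, for every $\nu\ge\nu_0$, the commutators of the $\widetilde D_i$ of content $\nu$ span the space of \emph{all} divergence-free polynomial vector fields on $\AF^V$ of the corresponding multidegree.
\end{thmA}

Let $\gamma(\ell)$ be the dimension of the span of the commutators of length at most $\ell$ in the elements of $\DD$. The criterion of \cite{ALS} describes the sets of root derivations for which $d=0$ in the next theorem.

\begin{thmB}
For every non-empty finite set $\DD$ of monomial derivations there are an integer $d$ with $0\le d\le\dim X$ and constants $c_1,c_2>0$ such that
$$
c_1\ell^d\le\gamma(\ell)\le c_2\ell^d\qquad\text{for all }\ell\ge1.
$$
If $\DD$ is an irreducible non-linear set of root derivations, then $d=\trdeg_\KK\KK(w_i\mid i\in I)$.
\end{thmB}

No integrability is assumed here. Thus the Gelfand--Kirillov dimension is an integer for every finitely generated $M$-graded subalgebra of the Witt algebra $\operatorname{Der}\KK[M]$. This includes the Lie algebra generated by $\Lie(\TT)$ and finitely many arbitrary vector fields on a toric variety.

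Recall that an action on an infinite set is \emph{infinitely transitive} if it is transitive on $s$-tuples of distinct points for every $s$.

\begin{thmC}
Let $X$ be a semiaffine toric variety of dimension $n\ge2$ and let $G\subseteq\Aut(X)$ be generated by the $\GA$-subgroups corresponding to a finite set $\DD$ of root derivations. Then $G$ acts infinitely transitively on an open orbit if and only if $\DD$ is irreducible and non-linear, $V$ spans $N_\QQ$, and the roots $e_i$ generate the group $M$.
\end{thmC}

In particular, $n$ root subgroups suffice on $\AF^n$, and fewer never do. Theorem~C also shows that finitely many root subgroups generate a group acting infinitely transitively on an open orbit on every affine toric variety of dimension at least two without torus factor. In \cite{AKZ} such a group was constructed for varieties smooth in codimension two. Finally, we determine which sets of root derivations of $\AF^n$ generate the whole Lie algebra of divergence-free vector fields.

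Two limitations should be stated. Theorem~A gives no formula for the contents $\nu\not\ge\nu_0$, where the equality can fail. Moreover, horizontal actions are not covered, and we do not know whether Theorem~B holds for arbitrary $\GA$-actions.

The paper is organized as follows. Section~\ref{s2} contains the reduction to irreducible sets and a token game that records the degrees of commutators. The game is a communication-free Petri net, and we use Esparza's description of its plays \cite{Es}. Theorem~A is proved in Section~\ref{s3}, Theorem~B in Section~\ref{s4}, and Theorem~C in Section~\ref{s5}.

\section{Combinatorics of monomial derivations}\label{s2}

\subsection{Contents}
Throughout, $\NN=\ZZ_{\ge0}$ and inequalities between vectors are coordinatewise. Let $\delta_i$ be the standard basis of $\ZZ^I$. For $\nu\in\ZZ^I$ put
$$
|\nu|=\sum|\nu_i|,\qquad w^\nu=\prod w_i^{\nu_i},\qquad e(\nu)=\sum\nu_ie_i.
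$$
We have
\begin{equation}\label{bracket}
[w^\nu\partial_\alpha,\,w^\mu\partial_\beta]
=w^{\nu+\mu}\bigl(\langle\alpha,e(\mu)\rangle\partial_\beta-\langle\beta,e(\nu)\rangle\partial_\alpha\bigr).
\end{equation}
Hence the span $L_\nu$ of the commutators of content $\nu$ consists of derivations $w^\nu\partial_\beta$ with $\beta\in N_\KK$. The operator $\ad D_i$ replaces $\nu$ by $\nu+\delta_i$ and acts on $\beta$ by
\begin{equation}\label{ad}
\beta\longmapsto c\beta-\langle\beta,e_i\rangle\alpha_i,\qquad c=\langle\alpha_i,e(\nu)\rangle.
\end{equation}
This map multiplies $\alpha_i$ by $c-\langle\alpha_i,e_i\rangle$ and induces multiplication by $c$ on $N_\KK/\KK\alpha_i$.

For $J\subseteq I$ let $S_J=\{\nu\in\NN^J\mid L_\nu\ne0\}$. For $q\in M$ let $R_J(q)\subseteq\NN^J$ be the set of contents of those words $D_{i_s}\cdots D_{i_1}$, with all $i_t\in J$, that do not annihilate $\chi^q$. The empty word is allowed, so $0\in R_J(q)$.

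\subsection{Reduction to irreducible sets}
Choose a strongly connected component $\Gamma\subseteq I$ that no arrow enters from outside, and let $J=I\setminus\Gamma$. Then
\begin{equation}\label{source}
\langle\alpha_i,e_j\rangle=0\qquad\text{for all } i\in\Gamma,\ j\in J.
\end{equation}
For a subset $S\subseteq\NN^\Gamma$ define
$$
S^\sharp=\Bigl\{\nu+\sum_{i\in\Gamma}\sum_{t=1}^{\nu_i}\mu_{it}\ \Bigm|\ \nu\in S,\ \mu_{it}\in R_J(e_i)\Bigr\}\subseteq\NN^I.
$$

\begin{proposition}\label{reduction}
Let $\nu\in\NN^\Gamma\setminus\{0\}$ and $\mu\in\NN^J$. Then $L_{\nu+\mu}=w^\mu L_\nu$ if $\nu+\mu\in\{\nu\}^\sharp$, and $L_{\nu+\mu}=0$ otherwise. Moreover,
$$
S_I=S_J\cup S_\Gamma^\sharp,\qquad R_I(q)=R_\Gamma(q)^\sharp+R_J(q).
$$
\end{proposition}

\begin{proof}
Call $(\ad D_{j_s})\cdots(\ad D_{j_1})D_i$, with $i\in\Gamma$, $s\ge0$ and all $j_t\in J$, a \emph{decorated generator}. By \eqref{source} it equals $(D_{j_s}\cdots D_{j_1}w_i)\,\partial_{\alpha_i}$. Up to scalars, the non-zero decorated generators are therefore the $w^{\mu'}D_i$ with $\mu'\in R_J(e_i)$.

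By the Jacobi identity, $L_{\nu+\mu}$ is spanned by the commutators of decorated generators of total content $\nu+\mu$. Every decorated generator annihilates the functions $w^{\mu'}$ with $\mu'\in\NN^J$, so these factors can be taken out of such a commutator. This proves the assertions on $L_{\nu+\mu}$ and $S_I$.

Moving the letters from $J$ to the right, we see that the words of a given content have the same span as the products $PQ$ of that content, where $P$ is a product of decorated generators and $Q$ is a word in the $D_j$, $j\in J$. By \eqref{source}, $PQ\chi^q\ne0$ exactly when $Q\chi^q\ne0$, all factors of $P$ are non-zero, and the undecorated word underlying $P$ does not annihilate $\chi^q$. This gives the formula for $R_I(q)$.
\end{proof}

\subsection{Demazure sets and the token game}
We need a slightly wider class than sets of root derivations of a fan.

\begin{definition}
Let $V=\{\alpha_i\mid i\in I\}$. We call $\DD$ a \emph{Demazure set} if $\langle\alpha_i,e_i\rangle=-1$ and $\langle\rho,e_i\rangle\in\NN$ for all $i\in I$ and $\rho\in V\setminus\{\alpha_i\}$. In this case we write $\rho_i$ for $\alpha_i$.
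\end{definition}

Let $\DD$ be a Demazure set. Denote by $\varepsilon_\rho$ the standard basis of $\ZZ^V$ and by $\mathbf 1$ the sum of these vectors. Put
$$
a_i=(\langle\rho,e_i\rangle)_{\rho\in V}\in\ZZ^V,\qquad u(\nu)=\sum\nu_ia_i,\qquad b_i=\sum_{\rho\ne\rho_i}a_i(\rho).
$$
As before, $\DD$ is linear if $b_i\le1$ for all $i$. The \emph{ray graph} has vertex set $V$ and an arrow $\rho_i\to\rho$ labelled $i$ whenever $a_i(\rho)>0$. Indices with the same $\rho_i$ are joined in both directions in the graph on $I$. Hence $\DD$ is irreducible if and only if the ray graph is strongly connected.

For $\lambda\in\KK^V$ put $\theta_\lambda=\sum\lambda_\rho x_\rho\,\partial/\partial x_\rho$ and $\bar\lambda=\sum\lambda_\rho\rho\in N_\KK$. Then $\widetilde D_i=x^{a_i}\theta_{\varepsilon_{\rho_i}}$ and
\begin{equation}\label{up}
[x^u\theta_\lambda,\,x^{u'}\theta_\kappa]=x^{u+u'}\theta_{(\lambda\cdot u')\kappa-(\kappa\cdot u)\lambda}.
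\end{equation}
Let $P_\nu\subseteq\KK^V$ consist of all $\lambda$ such that $x^{u(\nu)}\theta_\lambda$ is a linear combination of commutators of the $\widetilde D_i$ of content $\nu$. Comparing \eqref{bracket} with \eqref{up}, we get
\begin{equation}\label{down}
L_\nu=\{w^\nu\partial_{\bar\lambda}\mid\lambda\in P_\nu\}.
\end{equation}
The field $x^u\theta_\lambda$ is polynomial and divergence-free if and only if $\lambda$ belongs to
$$
H(u)=\begin{cases}
\{\lambda\mid\lambda\cdot(u+\mathbf 1)=0\},&\text{if }u\ge0;\\
\KK\varepsilon_\rho,&\text{if }u_\rho=-1\text{ and }u+\varepsilon_\rho\ge0;\\
0,&\text{otherwise.}
\end{cases}
$$
Thus $P_\nu\subseteq H(u(\nu))$ for all $\nu$.

A \emph{marking} is a vector $m\in\NN^V$, viewed as a distribution of tokens on $V$. A vertex $\rho$ is \emph{marked} if $m_\rho\ge1$. The move $i$ is \emph{legal} if $\rho_i$ is marked, and it replaces $m$ by $m+a_i$. We say that this move is made \emph{at} $\rho_i$. The next lemma is due to Esparza \cite{Es}; we include a proof.

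\begin{lemma}\label{game}
A vector $\mu\in\NN^I$ is the content of a sequence of legal moves starting from $m$ if and only if
\begin{enumerate}[(a)]
\item $m+u(\mu)\ge0$, and
\item for each $i\in\supp\mu$ there is a path, possibly of length zero, from a marked vertex to $\rho_i$ with all labels in $\supp\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency we use induction on $|\mu|$. Let $\mu\ne0$. By (b), some marked vertex $\rho$ equals $\rho_i$ with $i\in\supp\mu$. If $\rho$ lies on a cycle with labels in $\supp\mu$, choose $i$ to be the label of the arrow leaving $\rho$ in a simple such cycle. Make the move $i$. Condition (a) holds for the new marking and $\mu-\delta_i$.

Let us check (b). A path using the label $i$ can be restarted at the end of its last arrow with this label, and that vertex is now marked. Any other path remains valid unless it starts at $\rho$ and $\rho$ has become unmarked. Such a path is needed only if $\mu-\delta_i$ still contains a move at $\rho$. It suffices to show that $\rho$ can then be reached from a marked vertex.

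If $i$ was chosen on a cycle, use the rest of that cycle. Otherwise, condition (a) at $\rho$ gives $j\in\supp\mu$ with $a_j(\rho)>0$. The old path to $\rho_j$ avoids $\rho$, because $\rho$ lies on no cycle with labels in $\supp\mu$. This path is still valid, and an arrow labelled $j$ extends it to $\rho$.
\end{proof}

\begin{lemma}\label{trees}
If $\lambda\in P_\nu$ and $\lambda_\rho\ne0$, then $\nu$ is the content of a legal sequence starting from $\varepsilon_\rho$.
\end{lemma}

\begin{proof}
We use induction on the length of a commutator. The $\rho$-coordinate of the vector on the right of \eqref{up} equals
$$
\bigl(\lambda\cdot(u'+\varepsilon_\rho)\bigr)\kappa_\rho-\bigl(\kappa\cdot(u+\varepsilon_\rho)\bigr)\lambda_\rho.
$$
Suppose that the first term is non-zero. Then $\kappa_\rho\ne0$, so the second factor of the commutator gives a legal sequence from $\varepsilon_\rho$ to $u'+\varepsilon_\rho$. This marking has a token at some $\rho'$ with $\lambda_{\rho'}\ne0$, and we continue with the sequence given by the first factor. The other term is treated in the same way.
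\end{proof}

\section{Lie algebras generated by irreducible Demazure sets}\label{s3}

We begin with the linear case, which extends the appearance of $\mathfrak{sl}_r$ in \cite{ALS}. Here a legal sequence starting from one token is a \emph{walk} in the ray graph. It may finish with a move $i$ such that $b_i=0$, which removes the token. We then say that the walk ends at $\infty$, and we put $\varepsilon_\infty=0$.

\begin{proposition}\label{linear}
Let $\DD$ be a linear Demazure set and let $\nu\ne0$.
\begin{enumerate}[(1)]
\item If $\nu$ is the content of a walk from $\rho$ to some $\rho'\in(V\cup\{\infty\})\setminus\{\rho\}$, then $P_\nu=\KK\varepsilon_\rho$.
\item If $\nu$ is the content of a closed walk, then $P_\nu$ consists of all vectors with zero sum of coordinates that are supported on the vertices of this walk.
\item In all other cases $P_\nu=0$.
\end{enumerate}
\end{proposition}

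\begin{proof}
Lemma~\ref{trees} and the inclusion $P_\nu\subseteq H(u(\nu))$ show that $P_\nu$ is not larger than stated.

We prove $\varepsilon_\rho\in P_\nu$ in (1) by induction on the length, the case of length one being trivial. If the walk has an interior vertex $\sigma\ne\rho,\rho'$, cut it there. By \eqref{up},
$$
[x^{\varepsilon_\sigma-\varepsilon_\rho}\theta_{\varepsilon_\rho},\,x^{\varepsilon_{\rho'}-\varepsilon_\sigma}\theta_{\varepsilon_\sigma}]=-x^{\varepsilon_{\rho'}-\varepsilon_\rho}\theta_{\varepsilon_\rho}.
$$
Otherwise the walk alternates between $\rho$ and $\rho'$. The commutator of its first two moves is $\theta_{\varepsilon_{\rho'}-\varepsilon_\rho}$. The commutator of this field with the field given by the rest of the walk is twice the latter.

In (2), let the first step be $\rho\to\sigma$. Applying (1) to this step and to the rest of the walk, and taking the commutator, we get $\varepsilon_\sigma-\varepsilon_\rho\in P_\nu$. A closed walk can be started with any of its steps, so (2) follows.
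\end{proof}

The following statement contains Theorem~A.

\begin{theorem}\label{cartan}
Let $\DD$ be an irreducible non-linear Demazure set. Then there is $\nu_0\in\NN^I$ such that $P_\nu=H(u(\nu))$ for all $\nu\ge\nu_0$. Moreover, there is $\mu^*\in\NN^I$ with $u(\mu^*)\ge\mathbf 1$.
\end{theorem}

\begin{proof}
Let $r=|V|$, so $r\ge2$. For $u=u(\nu)$, the operator $\ad\widetilde D_i$ induces the map
$$
A_i\colon P_\nu\to P_{\nu+\delta_i},\qquad A_i\lambda=u_{\rho_i}\lambda-(\lambda\cdot a_i)\,\varepsilon_{\rho_i}.
$$
If $u_{\rho_i}\ge1$, this formula defines an invertible operator on $\KK^V$, which acts as a scalar on
$$
E=\{\lambda\in\KK^V\mid\lambda\cdot a_j=0\text{ for all }j\in I\}.
$$
So along legal moves $\dim P_\nu$ does not decrease, and the property $P_\nu\not\subseteq E$ is preserved. Let
$$
\Omega=\{\nu\in\NN^I\mid u(\nu)\ge0,\ u(\nu)\ne0,\ P_\nu\not\subseteq E\}.
$$

\emph{Claim 1. The set $\Omega$ is non-empty.}

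Take $i_1$ with $b_{i_1}\ge2$ and put $\sigma_1=\rho_{i_1}$. Choose a shortest cycle $\sigma_1\to\sigma_2\to\dots\to\sigma_s\to\sigma_1$ whose first label is $i_1$, and let $i_1,\dots,i_s$ be its labels. By minimality, $a_{i_t}(\sigma_1)=0$ for $1<t<s$. Therefore $A_{i_2},\dots,A_{i_{s-1}}$ multiply the vector $\varepsilon_{\sigma_1}\in P_{\delta_{i_1}}$ by positive integers.

The last operator $A_{i_s}$ sends $\varepsilon_{\sigma_1}$ to $\lambda=p\,\varepsilon_{\sigma_1}-a\,\varepsilon_{\sigma_s}$, where $p\ge1$ and $a=a_{i_s}(\sigma_1)\ge1$. Thus $\lambda\cdot a_{i_s}=pa+a\ne0$. For $\nu=\sum\delta_{i_t}$ we have $u(\nu)\ge0$, and the coordinates of $u(\nu)$ add up to $\sum(b_{i_t}-1)\ge1$. This proves Claim~1.

\smallskip
Choose $\nu^*\in\Omega$ for which $h=\dim P_{\nu^*}$ is maximal. A token can be moved along any path without decreasing the number of tokens elsewhere, and the move $i_1$ increases the total number of tokens. Since the ray graph is strongly connected, some legal sequence starting from $u(\nu^*)$ increases every coordinate. Let $\mu^*$ be its content and put $z=u(\mu^*)\ge\mathbf 1$. This sequence can be repeated. Put $\nu^{(k)}=\nu^*+k\mu^*$.

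Fix $\mu\in\NN^I$. For large $k$, the moves of $\mu$ are legal from $u(\nu^{(k)})$ in any order. By the maximality of $h$, the corresponding product of the $A_i$ maps $P_{\nu^{(k)}}$ \emph{onto} $P_{\nu^{(k)}+\mu}$.

All our spaces and operators are defined over $\QQ$, so we may regard them as real. Along a subsequence, $P_{\nu^{(k)}}$ converges in the Grassmannian to a space $P_\infty\subseteq\RR^V$ of dimension $h$. Each operator $A_i/u_{\rho_i}$ in the above product tends to the identity as $k\to\infty$. Hence, along the same subsequence,
\begin{equation}\label{limit}
P_{\nu^{(k)}+\mu}\longrightarrow P_\infty\qquad\text{for every fixed }\mu\in\NN^I.
\end{equation}

\emph{Claim 2. Let $j\in I$ and let $k$ be large. There are $\mu\in\NN^I$ with $|\mu|\le|I|$ and $\lambda\in P_{\nu^{(k)}+\mu}$ such that $\lambda\cdot a_j\ne0$.}

Since $\nu^{(k)}\in\Omega$, this holds with $\mu=0$ for at least one index. We have
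$$
(A_l\lambda)\cdot a_{l'}=u_{\rho_l}(\lambda\cdot a_{l'})-(\lambda\cdot a_l)\,a_{l'}(\rho_l).
$$
So if $\lambda\cdot a_l\ne0$ and $a_{l'}(\rho_l)\ne0$, then either $\lambda$ or $A_l\lambda$ has non-zero product with $a_{l'}$. The property thus passes from $l$ to $l'$, at the cost of at most one move, whenever there is an arrow $l'\to l$ in the graph on $I$. Claim~2 follows from irreducibility.

\smallskip
\emph{Claim 3. For every arrow $\rho\to\rho'$ of the ray graph, $z_{\rho'}\varepsilon_\rho-z_\rho\varepsilon_{\rho'}\in P_\infty$.}

Let $i$ be the label of the arrow and choose $j$ with $\rho_j=\rho'$. Take $\nu=\nu^{(k)}+\mu$ and $\lambda\in P_\nu$ as in Claim~2. Put
$$
a=a_i(\rho')>0,\quad b=a_j(\rho)\ge0,\quad p=u(\nu)_\rho,\quad q=u(\nu)_{\rho'},\quad \xi=\lambda\cdot a_i,\quad \eta=\lambda\cdot a_j\ne0.
$$
The space $P_{\nu+\delta_i+\delta_j}$ contains the vectors
\begin{align*}
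A_iA_j\lambda&=(p+b)(q\lambda-\eta\varepsilon_{\rho'})-(q\xi-a\eta)\varepsilon_\rho,\\
A_jA_i\lambda&=(q+a)(p\lambda-\xi\varepsilon_\rho)-(p\eta-b\xi)\varepsilon_{\rho'}.
\end{align*}
The combination $(q+a)p\,A_iA_j\lambda-(p+b)q\,A_jA_i\lambda$ lies in the plane spanned by $\varepsilon_\rho$ and $\varepsilon_{\rho'}$. Its $\rho'$-coordinate is $-(p+b)f$, where
$$
f=ap\eta+bq\xi.
$$
If we replace $(\nu,\lambda)$ by $(\nu+\delta_i,A_i\lambda)$, then $(p,q,\xi,\eta)$ becomes $(p-1,\,q+a,\,(p+1)\xi,\,p\eta-b\xi)$, and $f$ becomes
$$
f'=(p-1)f+2b(q+a)\xi.
$$
The equalities $f=f'=0$ would give $b\xi=0$ and then $ap\eta=0$, which is false.

Hence, for some $\mu'$ with $|\mu'|\le|I|+3$, the space $P_{\nu^{(k)}+\mu'}$ contains a non-zero vector of this plane. Let $u=u(\nu^{(k)}+\mu')$. As the vector belongs to $H(u)$, it is proportional to $(u_{\rho'}+1)\varepsilon_\rho-(u_\rho+1)\varepsilon_{\rho'}$. Passing to a further subsequence, we may assume that $\mu'$ does not depend on $k$. Since $u/k\to z$, Claim~3 follows from \eqref{limit}.

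\smallskip
The ray graph is connected, so the vectors in Claim~3 span the hyperplane $z^\perp$. Thus $h\ge r-1$. For $\nu_0=\nu^{(1)}$ we obtain $P_{\nu_0}=H(u(\nu_0))$ and $u(\nu_0)\ge\mathbf 1$.

Now let $\nu\ge\nu_0$. Suppose first that $u(\nu)\ge0$. All vertices are marked in $u(\nu_0)$, so by Lemma~\ref{game} the vector $\nu-\nu_0$ is the content of a legal sequence starting there. Hence $\dim P_\nu\ge r-1$ and $P_\nu=H(u(\nu))$.

Suppose next that $u(\nu)_\rho=-1$ and $u(\nu)+\varepsilon_\rho\ge0$. By Lemma~\ref{game}, there is a legal sequence of content $\nu-\nu_0$ starting from $u(\nu_0)+\varepsilon_\rho$. It leaves no token at $\rho$. Let $i$ be its last move at $\rho$, and let $u(\nu')+\varepsilon_\rho$, with $\nu'\ge\nu_0$, be the marking just before this move. Then $u(\nu')\ge0$, $u(\nu')_\rho=0$, and $a_j(\rho)=0$ for every later move $j$.

By the previous case, $P_{\nu'}=(u(\nu')+\mathbf 1)^\perp$. The vector $a_i$ has both a negative and a non-negative coordinate, so it is not proportional to $u(\nu')+\mathbf 1$. Hence $A_iP_{\nu'}=\KK\varepsilon_\rho$. The later moves multiply $\varepsilon_\rho$ by positive integers, so $P_\nu=\KK\varepsilon_\rho$. In the remaining cases $H(u(\nu))=0$.
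\end{proof}

\begin{example}
The condition $\nu\ge\nu_0$ cannot be replaced by $\supp\nu=I$. Take $x_2x_3\,\partial/\partial x_1$, $x_1\,\partial/\partial x_2$ and $x_1\,\partial/\partial x_3$. The last two fields commute, so $\dim P_\nu\le1$ for $\nu=(1,1,1)$, whereas $\dim H(u(\nu))=2$.
\end{example}

\begin{corollary}\label{generate}
Let $n\ge2$. A finite set $\DD$ of root derivations of $\AF^n$ generates the Lie algebra of all divergence-free polynomial vector fields if and only if $\DD$ is irreducible and non-linear, $|V|=n$, and the roots $e_i$ generate $\ZZ^n$ as a monoid.
\end{corollary}

\begin{proof}
Under these conditions $D_i$ is proportional to $\widetilde D_i$, and every element of $\ZZ^n$ equals $u(\nu)$ for some $\nu\ge\nu_0$. So Theorem~\ref{cartan} applies.

Conversely, the degrees of the divergence-free fields generate $\ZZ^n$ as a monoid, so the $e_i$ must do so. If $|V|<n$, then $\Lie(\DD)$ annihilates a variable. If $\DD$ is reducible, then by \eqref{source} it preserves the subalgebra generated by a proper non-empty set of variables. If $|V|=n$ and $\DD$ is linear, then $\Lie(\DD)$ consists of affine-linear fields.
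\end{proof}

\section{The growth theorem}\label{s4}

In this section $\DD$ is an arbitrary finite set of monomial derivations. We show that the sets $S_I$ and $R_I(q)$ fill a positive proportion of finitely many affine subspaces. The following notion is a crude analogue of Leroux's almost semilinear sets \cite{Le}.

\begin{definition}
A set $S\subseteq\NN^I$ is \emph{thick} in an affine subspace $A\subseteq\QQ^I$ if there is $c>0$ such that, for all large $\ell$, at least $c\,\ell^{\dim A}$ points $\nu\in S\cap A$ satisfy $|\nu|\le\ell$. The set $S$ is \emph{piecewise thick} if it is covered by finitely many affine subspaces in each of which it is thick.
\end{definition}

Let $S$ be thick in $A$ and let $W$ be a subspace of the direction of $A$. The lattice points of $A$ of size at most $\ell$ lie in $O(\ell^{\dim A-\dim W})$ cosets of $W$. So there is $c'>0$ with the following property.
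\begin{itemize}
\item[$(*)$] For all large $\ell$, some coset of $W$ contains at least $c'\ell^{\dim W}$ points of $S\cap A$ of size at most $\ell$.
\end{itemize}

\begin{lemma}\label{closure}
Finite unions and finite Minkowski sums of piecewise thick sets are piecewise thick. In the setting of Proposition~\ref{reduction}, if $S\subseteq\NN^\Gamma$ and all sets $R_J(e_i)$, $i\in\Gamma$, are piecewise thick, then so is $S^\sharp$.
\end{lemma}

\begin{proof}
The assertion on unions is clear. Let $S$ be thick in $A$ and $S'$ be thick in $A'$. In the direction of $A'$, choose a complement $W$ to its intersection with the direction of $A$. The sums of the points of $S\cap A$ with the points of $S'$ given by $(*)$ are pairwise distinct. Hence $S+S'$ is thick in $A+A'$.

For the last assertion we may assume that $S$ is contained in an affine subspace $A\subseteq\QQ^\Gamma$ and is thick in it. Let $\Gamma_0$ be the set of $i\in\Gamma$ such that the coordinate $\nu_i$ has a constant value $c_i$ on $A$, and let $\Gamma_1=\Gamma\setminus\Gamma_0$. Let $Q$ be the Minkowski sum of $c_i$ copies of $R_J(e_i)$ over all $i\in\Gamma_0$. Let $U$ be the linear span of the sets $R_J(e_i)$ with $i\in\Gamma_1$. Then $Q$ is piecewise thick and $S^\sharp\subseteq A+Q+U$. It suffices to show that $S^\sharp$ is thick in $A+A'+U$ whenever $Q$ is thick in $A'\subseteq\QQ^J$.

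Choose $\mu_1,\dots,\mu_s\in\bigcup_{i\in\Gamma_1}R_J(e_i)$ whose classes form a basis of the image of $U$ modulo the direction of $A'$. For $i\in\Gamma_1$, the number of lattice points of $A$ with $|\nu|\le\ell$ and $0\le\nu_i<\epsilon\ell$ is $O((\epsilon\ell+1)\ell^{\dim A-1})$. So for a small fixed $\epsilon>0$ and some $c>0$, at least $c\,\ell^{\dim A}$ points $\nu\in S$ of size at most $\ell$ have $\nu_i\ge\epsilon\ell$ for all $i\in\Gamma_1$. For these $\nu$, the vectors
$$
\nu+\mu+k_1\mu_1+\dots+k_s\mu_s,\qquad \mu\in Q\cap A',\quad|\mu|\le\ell,\quad k_t\in\NN,\quad\sum k_t\le\epsilon\ell,
$$
belong to $S^\sharp$, because $0\in R_J(e_i)$. They are pairwise distinct and have size $O(\ell)$. Their number is at least a positive constant times $\ell^{\dim A+\dim A'+s}$, as required.
\end{proof}

It remains to treat irreducible sets.

\begin{lemma}\label{dichotomy}
Let $\DD$ be irreducible and $|I|\ge2$. Either $\DD$ becomes a Demazure set after rescaling the $\alpha_i$, or there are $i,j\in I$ such that $(\ad D_i)^kD_j\ne0$ for all $k\ge0$.
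\end{lemma}

\begin{proof}
Suppose that $\langle\alpha_i,e_i\rangle=0$ for some $i$. By irreducibility there is $j$ with $\langle\alpha_i,e_j\rangle\ne0$. All maps \eqref{ad} occurring in $(\ad D_i)^kD_j$ are then invertible.

Otherwise we normalize $\langle\alpha_i,e_i\rangle=-1$ for all $i$. Suppose that $c=\langle\alpha_i,e_j\rangle\notin\NN$. If $\alpha_j\notin\KK\alpha_i$, then $(\ad D_i)^k$ multiplies the class of $\alpha_j$ modulo $\alpha_i$ by $c(c-1)\cdots(c-k+1)\ne0$. If $\alpha_j\in\KK\alpha_i$ and $c\ne-1$, it multiplies $\alpha_j$ by $(c+1)c\cdots(c-k+2)\ne0$. If $\alpha_j\in\KK\alpha_i$ and $c=-1$, then $\alpha_j=\alpha_i$ by the normalization. So if the second alternative fails, $\DD$ is a Demazure set.
\end{proof}

\begin{lemma}\label{ray}
Let $\DD$ be irreducible and let $S$ be either $S_I$ or $R_I(q)$. Assume that there are $i\in I$ and $C>0$ such that every point $k\delta_i$, $k\in\NN$, is at distance at most $C$ from $S$. Then $S$ is thick in $\QQ^I$.
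\end{lemma}

\begin{proof}
In both cases, if $\nu\in S$ and $\langle\alpha_j,e(\nu)\rangle$ avoids a fixed finite set, then $\nu+\delta_j\in S$. For $S_I$ this follows from \eqref{ad}, and for $R_I(q)$ from the definition. Embed into $\mathbb C$ the field generated over $\QQ$ by the finitely many pairings involved.

By irreducibility, we can number $I$ as $i_1=i,i_2,\dots$ so that each $\alpha_{i_t}$ with $t\ge2$ has a non-zero pairing with an earlier $e_{i_s}$. We construct non-empty open cones $K_t\subseteq\RR_{>0}^t$ such that $\sum_{s\le t}k_s\delta_{i_s}$ is at distance at most $C$ from $S$ for all $k\in K_t\cap\ZZ^t$ of sufficiently large size.

Take $K_1=\RR_{>0}$. Given $K_t$, consider the non-zero linear form $k\mapsto\langle\alpha_{i_{t+1}},\sum_{s\le t}k_se_{i_s}\rangle$. After shrinking $K_t$, its absolute value on $K_t$ is at least $c|k|$ with $c>0$. For a small $\epsilon>0$ and large $|k|$, we can therefore add $\delta_{i_{t+1}}$ up to $\epsilon|k|$ times to the nearby point of $S$ without leaving $S$. Put
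$$
K_{t+1}=\{(k,k')\mid k\in K_t,\ 0<k'<\epsilon|k|\}.
$$
The last of these cones proves the lemma.
\end{proof}

\begin{proposition}\label{thick}
For every finite set of monomial derivations, the sets $S_I$ and $R_I(q)$, $q\in M$, are piecewise thick.
\end{proposition}

\begin{proof}
By Proposition~\ref{reduction}, Lemma~\ref{closure} and induction on $|I|$, we may assume that $\DD$ is irreducible. If $|I|=1$, each of our sets is finite or equals $\NN$. So let $|I|\ge2$.

We first note that, for a Demazure set, the contents of the legal sequences starting from a given marking form a piecewise thick set. Indeed, by Lemma~\ref{game}, those with a fixed support are the lattice points of a rational polyhedron, possibly empty. By Gordan's lemma they form a finite union of translates of a finitely generated monoid, and each translate is thick in its affine hull.

\smallskip
\emph{The set $S_I$.} In the second case of Lemma~\ref{dichotomy} we apply Lemma~\ref{ray}. Let $\DD$ be a Demazure set. If it is linear, then by Proposition~\ref{linear} and \eqref{down} the set $S_I$ consists of the contents of the non-empty walks, so it is piecewise thick.

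If $\DD$ is non-linear, then $V$ does not lie on a line. Indeed, if $\rho$ and $s\rho$ are distinct elements of $V$, then $-s$ and $-1/s$ belong to $\NN$, so $s=-1$; and a Demazure set with $V\subseteq\{\rho,-\rho\}$ is linear. Hence the map $\lambda\mapsto\bar\lambda$ is non-zero on every hyperplane of $\KK^V$. By Theorem~\ref{cartan}, $S_I$ contains all $\nu\ge\nu_0$ with $u(\nu)\ge0$. Since $u(\mu^*)\ge\mathbf 1$, the set of these $\nu$ is thick in $\QQ^I$.

\smallskip
\emph{The set $R_I(q)$.} Replace $M$ by the sublattice generated by $q$ and the $e_i$. The $\alpha_i$ remain non-zero by irreducibility. If $\langle\alpha_i,q\rangle=0$ for all $i$, then $R_I(q)=\{0\}$. Assume the contrary, and call the points $q+e(\nu)$ with $\nu\in R_I(q)$ \emph{reachable}.

Suppose that $\alpha_i$ is non-zero at a reachable point $q'$ and that $i\to j$ is an arrow. Then $q'+e_i$ is reachable, and $\alpha_j$ is non-zero at $q'$ or at $q'+e_i$. Thus every $\alpha_j$ is non-zero at some reachable point, and every $e_j$ is a difference of reachable points. Consequently, finitely many reachable points $q_1,\dots,q_s$ span $M_\QQ$.

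In the second case of Lemma~\ref{dichotomy}, each derivation $(\ad D_i)^kD_j$ is non-zero on some $\chi^{q_t}$. The same then holds for some word of content $\delta_j+k\delta_i$, and Lemma~\ref{ray} applies. Finally, let $\DD$ be a Demazure set. If $\langle\rho_i,q\rangle\notin\NN$ for some $i$, then $D_i^k\chi^q\ne0$ for all $k$, and Lemma~\ref{ray} applies again. Otherwise $R_I(q)$ is the set of contents of the legal sequences starting from the marking $(\langle\rho,q\rangle)_{\rho\in V}$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $g(\ell)$ be the dimension of the $\KK$-span of the functions $w^\nu$ with $\nu\in S_I$ and $|\nu|\le\ell$. For $\nu\in S_I$, the space $L_\nu$ is a non-zero subspace of $w^\nu\otimes N_\KK\subseteq K_0(M)\otimes_\KK N_\KK$. Therefore
$$
g(\ell)\le\gamma(\ell)\le n\,g(\ell).
$$
By Proposition~\ref{thick}, $S_I$ is covered by finitely many affine subspaces $A$ in which it is thick. Let $\Lambda_A$ be the lattice of integer points in the direction of $A$, and put
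$$
d_A=\trdeg_\KK\KK(w^\mu\mid\mu\in\Lambda_A),\qquad d=\max_Ad_A\le\dim X.
$$

The algebra $\KK[w^\mu\mid\mu\in\Lambda_A]$ is a finitely generated domain of dimension $d_A$. Up to a common factor, the functions $w^\nu$ with $\nu\in A\cap\ZZ^I$ and $|\nu|\le\ell$ are products of $O(\ell)$ of its generators. They span a space of dimension $O(\ell^{d_A})$, which gives the upper bound.

For the lower bound, choose $A$ with $d_A=d$ and $\mu_1,\dots,\mu_d\in\Lambda_A$ such that the $w^{\mu_t}$ are algebraically independent. Apply $(*)$ to the span $W$ of the $\mu_t$. The lattice $\sum\ZZ\mu_t$ has finite index in $W\cap\ZZ^I$. So for large $\ell$ one of its cosets contains at least $c\,\ell^d$ points $\nu\in S_I$ with $|\nu|\le\ell$, where $c>0$ is fixed. The corresponding functions $w^\nu$ are linearly independent.

For an irreducible non-linear Demazure set we have seen that $S_I$ is thick in $\QQ^I$. This gives the stated value of $d$.
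\end{proof}

\section{A criterion for infinite transitivity}\label{s5}

Let $X$ be a semiaffine toric variety of dimension $n\ge2$. Then $K_0=\KK$, and we may take $w_i=\chi^{e_i}$. Every root derivation $D_i$ integrates to a $\GA$-subgroup of $\Aut(X)$, see \cite[Section~3]{ALS}. This subgroup acts by
\begin{equation}\label{flow}
\chi^q\longmapsto\chi^q(1+t\chi^{e_i})^{\langle\rho_i,q\rangle}.
\end{equation}
Let $G$ be the group generated by these subgroups. We identify $\TT$ with the open torus orbit in $X$.

The orbits of $G$ on $X^s$ are locally closed, and their tangent spaces are spanned by the values of the $G$-conjugates of the $D_i$ \cite[Section~1]{AFKKZ}. Each operator $\ad\widetilde D_i$ is locally nilpotent on polynomial vector fields, so $\ad D_i$ is locally nilpotent on $\Lie(\DD)$. Hence these conjugates lie in $\Lie(\DD)$. Conversely, all elements of $\Lie(\DD)$ are tangent to the orbits. Thus the tangent space to an orbit at a point is the space of values of $\Lie(\DD)$ at that point.

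The next result is a more precise form of Theorem~C.

\begin{theorem}\label{transitive}
The following conditions are equivalent.
\begin{enumerate}[(1)]
\item The group $G$ acts infinitely transitively on an open orbit in $X$.
\item The group $G$ acts $(n+3)$-transitively on an open orbit in $X$.
\item The set $\DD$ is irreducible and non-linear, $V$ spans $N_\QQ$, and the $e_i$ generate the group $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly, (1) implies (2). Assume (2) and let $O$ be the open orbit. It is $\TT$-stable, because $\TT$ normalizes $G$. A character orthogonal to $V$ is $G$-invariant, so $V$ spans $N_\QQ$.

If the $e_i$ do not generate $M$, there is $t\in\TT\setminus\{1\}$ with $\chi^{e_i}(t)=1$ for all $i$. It commutes with $G$. The stabilizer in $G$ of a point $x\in\TT$ then fixes $tx\ne x$, contrary to $2$-transitivity.

Suppose that $\DD$ is reducible, and choose $\Gamma$ and $J\ne\emptyset$ as in \eqref{source}. The saturated sublattice
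$$
M_1=\{q\in M\mid\langle\rho_i,q\rangle=0\text{ for all }i\in\Gamma\}
$$
is proper and contains the roots $e_j$, $j\in J$. By \eqref{flow}, $G$ preserves the field $\KK(M_1)$. Let $\TT_1\subseteq\TT$ be the subtorus annihilating $M_1$. The closure of $\{(x,tx)\mid x\in\TT,\ t\in\TT_1\}$ in $O\times O$ is then $G$-stable. Its dimension lies strictly between $n$ and $2n$, again contrary to $2$-transitivity.

Suppose finally that $\DD$ is linear. The map $q\mapsto(\langle\rho,q\rangle)_{\rho\in V}$ is injective on $M$, so the $a_i$ span a space of dimension $n$. Since the ray graph is connected, there are two cases. If all $b_i$ equal $1$, then $|V|=n+1$. If some $b_i$ is $0$, then $|V|=n$. By Proposition~\ref{linear}, $\Lie(\DD)$ has at most $n(n+1)$ non-zero weights in the first case and at most $n^2$ in the second, each of multiplicity one. The zero weight has multiplicity at most $n$. Thus $\dim\Lie(\DD)\le n(n+2)$, and $G$ has no open orbit in $X^{n+3}$. This contradiction proves (3).

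\smallskip
Assume (3) and let $p_1,\dots,p_s\in\TT$ be distinct. We identify the tangent spaces of $\TT$ with $N_\KK$ and claim that the evaluation map $\Lie(\DD)\to N_\KK^s$ at these points is surjective. Let $(\xi_1,\dots,\xi_s)\in M_\KK^s$ annihilate its image.

Consider the monoid $C=\{\mu\in\NN^I\mid u(\mu)\ge0\}$. It generates the group $\ZZ^I$, since it contains $k\mu^*$ and $k\mu^*+\delta_i$ for large $k$. Take $\nu_0$ as in the proof of Theorem~\ref{cartan}, so that $u(\nu_0)\ge0$, and fix linearly independent $\rho,\rho'\in V$. For $\nu\in\nu_0+C$ and $e=e(\nu)$, that theorem gives
$$
\chi^e\bigl((\langle\rho',e\rangle+1)\partial_\rho-(\langle\rho,e\rangle+1)\partial_{\rho'}\bigr)\in\Lie(\DD).
$$
Hence $\sum_j\chi^e(p_j)f_j(e)=0$ for all these $e$, where
$$
f_j(e)=(\langle\rho',e\rangle+1)\langle\rho,\xi_j\rangle-(\langle\rho,e\rangle+1)\langle\rho',\xi_j\rangle.
$$

The $e_i$ generate $M$, so the characters $\psi_j(\mu)=\chi^{e(\mu)}(p_j)$ of $C$ are pairwise distinct. For $j'\ne j$ choose $\mu\in C$ with $\psi_{j'}(\mu)\ne\psi_j(\mu)$, and let $\tau_\mu$ be the translation by $\mu$. The operator $(\tau_\mu-\psi_{j'}(\mu))^2$ annihilates the $j'$-th term of our sum and acts invertibly on the products of $\psi_j$ with affine-linear functions. Applying these operators for all $j'\ne j$, we find that $f_j$ vanishes identically on $M$.

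As $\rho$ and $\rho'$ are linearly independent, the vanishing of the linear part of $f_j$ gives $\langle\rho,\xi_j\rangle=\langle\rho',\xi_j\rangle=0$. Since $V$ spans $N_\QQ$ and $n\ge2$, every $\rho\in V$ occurs in such a pair, and we conclude that $\xi_j=0$. This proves the claim.

It follows that the $G$-orbit of every tuple of distinct points of $\TT$ is open in $X^s$. As $X^s$ is irreducible, all these tuples lie in one orbit. For $s=1$ we obtain an open orbit $O\supseteq\TT$.

It remains to move arbitrary points $x_1,\dots,x_s\in O$ into $\TT$ simultaneously. Each $x_j$ is moved into $\TT$ by some product of elements of the root subgroups. Concatenating these products and letting their parameters vary, we obtain a family $g(t)\in G$, $t\in\AF^k$. Each set $\{t\mid g(t)x_j\in\TT\}$ is open and non-empty, so these sets have a common point. This proves (1).
\end{proof}

\begin{corollary}
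Every affine toric variety of dimension at least two without torus factor has finitely many root subgroups that generate a group acting infinitely transitively on an open orbit.
\end{corollary}

\begin{proof}
Let $\sigma$ be the cone of the variety. Its rays span $N_\QQ$. For each ray $\rho$, take a lattice point on which $\rho$ has value $-1$ and add a large multiple of a lattice point from the relative interior of $\sigma^\vee\cap\rho^\perp$. We get a root $e_\rho$ with $\langle\rho',e_\rho\rangle\ge2$ for all other rays $\rho'$. For one ray $\rho$, include also the roots $e_\rho+f$, where $f$ runs through a finite subset of $\sigma^\vee\cap\rho^\perp\cap M$ generating the group $\rho^\perp\cap M$. The resulting collection satisfies condition (3) of Theorem~\ref{transitive}.
\end{proof}

\begin{example}
On $\AF^n$, $n\ge2$, consider the root derivations
$$
x_2^{c_1}\frac{\partial}{\partial x_1},\quad x_3^{c_2}\frac{\partial}{\partial x_2},\quad\dots,\quad x_1^{c_n}\frac{\partial}{\partial x_n},\qquad c_i\ge1,
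$$
and put $c=c_1\cdots c_n$. If $c=1$, they generate $\mathfrak{sl}_n(\KK)$. If $c\ge2$, the set is irreducible and non-linear, and its roots generate a sublattice of index $c-1$ in $\ZZ^n$. By Theorem~B the Lie algebra then grows like $\ell^n$. By Theorem~\ref{transitive} the group is infinitely transitive on its open orbit exactly when $c=2$. Fewer than $n$ root subgroups never suffice, since the roots must generate $M$.

Let $c_1=2$ and $c_2=\dots=c_n=1$, and add the derivation $\partial/\partial x_2$. The $n+1$ roots now have sum zero, so they generate $\ZZ^n$ as a monoid. By Corollary~\ref{generate}, these derivations generate all divergence-free polynomial vector fields. No smaller set of root derivations does so, because $\ZZ^n$ cannot be generated as a monoid by $n$ elements.
\end{example}

\end{document}
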